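# A Short Proof of Soundness and Completeness for HFL$_\mathbb{N}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kori, Tsukada and Kobayashi introduced a cyclic proof system for HFL$_\mathbb{N}$, a higher-order arithmetic with least and greatest fixed-points. They proved that its global trace condition is decidable, that the system is sound, and that its infinitary variant is complete for sequents without higher-order free variables. We give short, self-contained proofs of all three theorems. The main simplification concerns completeness. The original proof combines ordinal approximants with an imported lemma that classifies infinite traces. Ours needs neither: it reads a countermodel off a failed branch of proof search and checks it by one induction on formulas.

## 1 Introduction

A cyclic proof replaces explicit induction by a condition on the infinite paths of a derivation. In a higher-order logic this condition is delicate, because a fixed-point can be passed as an argument and unfolded infinitely often without ever calling itself. Kori, Tsukada and Kobayashi [9] found a suitable condition for HFL$_\mathbb{N}$, a logic used in the verification of higher-order programs [7].

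Their main result matches provability with validity. Every cyclic or infinitary proof has a valid conclusion, and every valid sequent without higher-order free variables has an infinitary proof. They also show that the condition on cyclic proofs is decidable.

Completeness is the hard direction. Its proof in [9] builds a trace along a branch of proof search, and uses ordinal approximants to show that the trace is not of the wrong kind. It then needs a dichotomy: every trace is a $\mu$-trace or a $\nu$-trace. This lemma is stated there without proof, with references to [3, 7, 16]. It is a termination theorem, and it implies in particular that head $\beta$-reduction terminates.

The present paper avoids both steps. A branch asks for the formulas on its left side to be true. By recursion on types, this gives every formula a least value that the branch requires of it, which we call its *demand*. If the branch violates the trace condition, then the demand of each formula lies below its meaning. For $\nu$ the reason is that the demands join to a post-fixed point. For $\mu$ it is that the recursive calls are well-founded. No trace has to be classified, and no ordinal appears.

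For soundness and decidability we keep the known methods, infinite descent and Büchi automata. Both proofs become shorter once the trace condition is expressed by time stamps.

Sections 2 and 3 recall the logic and the proof system, and introduce stamps. Sections 4, 5 and 6 prove decidability, soundness and completeness, independently of one another. Section 7 compares the proofs with earlier work, and Section 8 concludes.

## 2 HFL$_\mathbb{N}$: Higher-Order Fixed-Point Arithmetic

### 2.1 Syntax

Types, terms and formulas are given by

$$A ::= \mathbf N \mid T \qquad T ::= \mathbf\Omega \mid A\to T \qquad s,t ::= x \mid \mathbf Z \mid \mathbf S t$$

$$\varphi,\psi ::= s=t \mid \varphi\lor\psi \mid \varphi\land\psi \mid x \mid \lambda x^A.\varphi \mid \varphi\,\psi \mid \varphi\,t \mid \mu x^T.\varphi \mid \nu x^T.\varphi .$$

An *expression* is a term or a formula. Expressions are simply typed and are taken up to renaming of bound variables. Terms have type $\mathbf N$. Equations have type $\mathbf\Omega$, and $\lor,\land$ act on $\mathbf\Omega$. The letter $\sigma$ stands for $\mu$ or $\nu$. Both $\sigma x^T.\varphi$ and its body have type $T$.

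An *operator* is an occurrence of $\mu$ or $\nu$. In arguments and substitutions, $\psi$ may be any expression of the appropriate type. We write $\bar n$ for the numeral $\mathbf S^n\mathbf Z$. A *sequent* $\Gamma\vdash\Delta$ consists of two finite lists of formulas of type $\mathbf\Omega$.

### 2.2 Semantics

The poset $[\![\mathbf N]\!]$ is $\mathbb N$, ordered by equality, and $[\![\mathbf\Omega]\!]$ is $\{\bot<\top\}$. The poset $[\![A\to T]\!]$ consists of all monotone functions, ordered pointwise. Each $[\![T]\!]$ is a complete lattice with pointwise joins and meets.

We use the Knaster–Tarski theorem [15]. A monotone map $F$ on a complete lattice has least and greatest fixed-points, and

$$F(v)\le v\ \Rightarrow\ \mathrm{lfp}\,F\le v,\qquad\qquad v\le F(v)\ \Rightarrow\ v\le \mathrm{gfp}\,F .$$

The value $[\![\varphi]\!]_\rho$ under a valuation $\rho$ is defined in the usual way. In particular, $\mu x.\varphi$ and $\nu x.\varphi$ denote the least and greatest fixed-points of $v\mapsto[\![\varphi]\!]_{\rho[x\mapsto v]}$. Values are monotone in $\rho$. A sequent $\Gamma\vdash\Delta$ is *valid* if no valuation makes all of $\Gamma$ true and all of $\Delta$ false.

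## 3 The Cyclic Proof System

### 3.1 Definition of the System

This subsection recalls the definitions of [9]. The axioms are

$$\varphi\vdash\varphi\ \ (\text{Axiom}),\qquad \Gamma\vdash t=t,\Delta\ \ ({=}R),\qquad \mathbf S s=\mathbf Z\vdash\ \ (\text{P1}).$$

The rules are weakening, contraction and exchange on both sides, together with the following.

| Rule | Premises | Conclusion |
|---|---|---|
| Cut | $\Gamma\vdash\varphi,\Delta$ and $\Gamma,\varphi\vdash\Delta$ | $\Gamma\vdash\Delta$ |
| Subst | $\Gamma\vdash\Delta$ | $\Gamma[\psi/x]\vdash\Delta[\psi/x]$ |
| Mono | $k$ copies of $\Gamma,\psi\,\vec y\vdash\chi\,\vec y,\Delta$ | $\Gamma,\varphi[\psi/x^T]\vdash\varphi[\chi/x^T],\Delta$ |
| $=L$ | $\Gamma[t/x,s/y]\vdash\Delta[t/x,s/y]$ | $\Gamma[s/x,t/y],s=t\vdash\Delta[s/x,t/y]$ |
| $\lor L$ | $\Gamma,\varphi\vdash\Delta$ and $\Gamma,\psi\vdash\Delta$ | $\Gamma,\varphi\lor\psi\vdash\Delta$ |
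| $\lor R$ | $\Gamma\vdash\varphi,\psi,\Delta$ | $\Gamma\vdash\varphi\lor\psi,\Delta$ |
| $\land L$ | $\Gamma,\varphi,\psi\vdash\Delta$ | $\Gamma,\varphi\land\psi\vdash\Delta$ |
| $\land R$ | $\Gamma\vdash\varphi,\Delta$ and $\Gamma\vdash\psi,\Delta$ | $\Gamma\vdash\varphi\land\psi,\Delta$ |
| $\lambda L$ | $\Gamma,\varphi[\psi/x]\,\vec\psi\vdash\Delta$ | $\Gamma,(\lambda x.\varphi)\,\psi\,\vec\psi\vdash\Delta$ |
| $\sigma L$ | $\Gamma,\varphi[\sigma x.\varphi/x]\,\vec\psi\vdash\Delta$ | $\Gamma,(\sigma x.\varphi)\,\vec\psi\vdash\Delta$ |
| Nat | $\Gamma,N\,x\vdash\Delta$ | $\Gamma\vdash\Delta$ |
| P2 | $\Gamma,s=t\vdash\Delta$ | $\Gamma,\mathbf Ss=\mathbf St\vdash\Delta$ |

The rules $(\lambda R)$ and $(\sigma R)$ perform the same rewriting as $(\lambda L)$ and $(\sigma L)$ on the right side. In (Mono), the variables $\vec y$ are distinct and not free in $\Gamma,\psi,\chi,\Delta$, and there is one premise for each of the $k$ free occurrences of $x$ in $\varphi$. In (Nat),

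$$N\equiv\mu X.\lambda x.\;x=\mathbf Z\ \lor\ \big(\mu Y.\lambda y.\,(x=\mathbf Sy\land X\,y)\lor Y(\mathbf Sy)\big)\,\mathbf Z .$$

The second disjunct expresses $\exists y.\,x=\mathbf Sy\land X\,y$, so $N$ is true of every number.

We read rules from conclusion to premise. The cut formula and the formula $N\,x$ added by (Nat) are *new*. Every other formula occurrence in a premise comes from one in the conclusion, its *parent*. Each of its operators is a copy of one operator of that formula, which we also call its parent. Two cases deserve mention.

- In the $j$-th premise of (Mono), the parents of $\psi\,\vec y$ and $\chi\,\vec y$ are $\varphi[\psi/x]$ and $\varphi[\chi/x]$. Their operators come from the $j$-th substituted copies of $\psi$ and $\chi$.
- The rules $(\sigma L/R)$ *unfold* the head operator of $\sigma x.\varphi$. Its children are the heads of the substituted copies of $\sigma x.\varphi$. We call them *recursive copies*.

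A *pre-proof* is a finite derivation in which each non-axiom leaf has a back edge to an inner node with the same sequent. Across a back edge, each formula and operator is the parent of its counterpart. A *path* $n_0,n_1,\dots$ follows premises and back edges. Its *step* $i$ is the passage from $n_i$ to $n_{i+1}$.

**Definition 1 (Global trace condition).** A *trace* on an infinite path is a sequence of formula occurrences, one in each node and each the parent of the next, that is infinitely often principal in a rule for $=,\lor,\land,\lambda$ or $\sigma$.

The operators of a trace are labelled by finite sequences of numbers. Those of the first formula have the empty label. When an operator labelled $w$ is unfolded, its recursive copies are labelled $w.k$ for one fresh number $k$. All other operators keep the label of their parent. The trace is a *$\sigma$-trace* if there is an infinite sequence each of whose finite prefixes labels a $\sigma$ in the trace.

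The *global trace condition* requires that every infinite path have a tail with a $\mu$-trace on the left or a $\nu$-trace on the right. A *cyclic proof* is a pre-proof that satisfies it. An *infinitary proof* is a possibly infinite derivation that satisfies it and has no open leaves.

### 3.2 Stamps and Chains

It suffices to record when each operator was produced.

**Definition 2.** Along a finite or infinite path, give each operator a *stamp* in $\mathbb N\cup\{*\}$, written as a subscript.

- The operators of the first sequent and of new formulas have stamp $*$.
- The recursive copies made at step $i$ have stamp $i$.
- Every other operator has the stamp of its parent.

Write $p\to i$ if step $i$ unfolds an operator with stamp $p$. A *good chain* is an infinite sequence $i_0\to i_1\to i_2\to\cdots$ of steps that are all $(\mu L)$ or all $(\nu R)$.

**Lemma 3.** *An infinite path has a tail with a left $\mu$-trace or a right $\nu$-trace if and only if it has a good chain.*

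*Proof.* The choice of fresh numbers in Definition 1 is immaterial, so we use the index of the current step. A nonempty label then ends with the stamp of its operator. We treat $\mu$ on the left, as the other case is symmetric.

Suppose that $i_0i_1\cdots$ witnesses a left $\mu$-trace. Then every $i_m$ is a $(\mu L)$ step. The label $i_0\cdots i_{m+1}$ arises at step $i_{m+1}$ by unfolding an operator labelled $i_0\cdots i_m$, whose stamp is $i_m$. Hence $i_m\to i_{m+1}$.

Conversely, let $i_0\to i_1\to\cdots$ be a chain of $(\mu L)$ steps. The stamp $i_m$ occurs only in descendants of the principal formula of step $i_m$. So the principal formulas of these steps lie on one trace, starting at $n_{i_0}$. By induction on $m$, the $\mu$ unfolded at step $i_m$ has the label $i_0\cdots i_{m-1}$ in this trace. It is therefore a $\mu$-trace. ∎

**Example 4.** We take a formula from [9] and put it on the left. Let $G_p\equiv\nu_pf.\lambda g.\,g\,(f\,g)$ and $I\equiv\mu_*x.\lambda a^{\mathbf\Omega}.a$. Starting from $G_*\,I\vdash$, the left rules produce

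$$G_*\,I,\quad(\lambda g.\,g\,(G_0\,g))\,I,\quad I\,(G_0\,I),\quad(\lambda a.a)(G_0\,I),\quad G_0\,I,\quad\dots$$

There are infinitely many $(\mu L)$ steps, but each unfolds an operator with stamp $*$. So this path has no good chain.

## 4 Decidability of the Global Trace Condition

An automaton can find a good chain without storing stamps. Call a *line* an infinite sequence of left $\mu$'s, or of right $\nu$'s, along a tail of a path, each the parent of the next.

A path has a good chain exactly when it has a line with infinitely many recursive copies. Indeed, if $i\to j$, then the operator unfolded at step $j$ descends from the one unfolded at step $i$ through a recursive copy. Joining these segments turns a good chain into such a line. Conversely, if a line meets recursive copies exactly at the steps $i_0<i_1<\cdots$, then $i_0\to i_1\to\cdots$.

Given a pre-proof, consider the following Büchi automaton over its nodes. Its states are an initial state and the pairs $(n,o)$, where $o$ is a left $\mu$ or a right $\nu$ of the node $n$.

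- On reading $n$ in the initial state, it stays there or moves to any $(n,o)$.
- On reading a successor $n'$ of $n$ in state $(n,o)$, it moves to any $(n',o')$ such that $o$ is the parent of $o'$. The transition is accepting if this step makes $o'$ as a recursive copy.

A run is accepting if it takes infinitely many accepting transitions. By Lemma 3, the global trace condition says that this automaton accepts every infinite path. The infinite paths of a finite graph form a Büchi language, and inclusion between Büchi languages is decidable [4]. This proves the first theorem.

**Theorem 5.** *It is decidable whether a pre-proof is a cyclic proof.* ∎

## 5 Soundness

Suppose that the root of a proof is invalid. We construct an infinite path, together with an ordinal $r(p)$ for each stamp $p$, such that $r$ decreases along good chains.

For a monotone map $F$ on $[\![T]\!]$, put $F^\alpha=\bigvee_{\beta<\alpha}F(F^\beta)$. These approximants increase with $\alpha$, lie below $\mathrm{lfp}\,F$, and satisfy $F^{\alpha+1}=F(F^\alpha)$. Hence $F^\kappa=\mathrm{lfp}\,F$, where $\kappa$ is a fixed cardinal exceeding the size of every $[\![T]\!]$. Set $r(*)=\kappa$.

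Define $[\![\varphi]\!]^-$ like $[\![\varphi]\!]$, except that $\mu_p$ takes the approximant $F^{r(p)}$ instead of $\mathrm{lfp}\,F$. Dually, $[\![\varphi]\!]^+$ interprets $\mu$ exactly and $\nu_p$ by its $r(p)$-th approximant from above. Approximants and fixed-points are monotone in $F$. By induction on $\varphi$, both interpretations are therefore monotone in $\rho$, and

$$[\![\varphi]\!]^-_\rho\le[\![\varphi]\!]_\rho\le[\![\varphi]\!]^+_\rho,\quad\text{with equality if all stamps in $\varphi$ are $*$.}\tag{1}$$

Here and below, $[\![\cdot]\!]$ ignores stamps.

Say that $\rho$ *refutes* a stamped sequent if $[\![\varphi]\!]^-_\rho=\top$ for each $\varphi$ on the left and $[\![\varphi]\!]^+_\rho=\bot$ for each $\varphi$ on the right. By (1), some valuation refutes the root, and none refutes an axiom. Given that $\rho$ refutes $n_i$, we find a refuted successor $n_{i+1}$. Variables that first appear in the premise get arbitrary values unless stated otherwise.

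- **$(\mu L)$ and $(\nu R)$.** Let the principal formula be $(\mu_px.\varphi)\,\vec\psi$, and put $F(v)=[\![\varphi]\!]^-_{\rho[x\mapsto v]}$. We have $F^{r(p)}\,[\![\vec\psi]\!]^-_\rho=\top$. Joins are pointwise, so $F(F^\beta)\,[\![\vec\psi]\!]^-_\rho=\top$ for some $\beta<r(p)$. Set $r(i)=\beta$. Then $\rho$ refutes the premise. The case $(\nu R)$ is dual.

- **(Cut) and (Nat).** By (1), a new formula has its exact value. For (Cut), take the premise with the cut formula on the left if it is true, and the other premise if it is false. For (Nat), the formula $N\,x$ is true.

- **(Subst).** Use $\rho[x\mapsto[\![\psi]\!]_\rho]$. By (1), the new value of $x$ is above that of each substituted copy of $\psi$ on the left, and below that of each copy on the right. Monotonicity shows that the premise is refuted.

- **(Mono).** Rename the occurrences of $x$ in $\varphi$ to fresh variables $x_1,\dots,x_k$. The principal formulas are $\varphi'[\vec\psi/\vec x]$ and $\varphi''[\vec\chi/\vec x]$, where $\varphi'$ and $\varphi''$ differ only in stamps, and $\psi_j,\chi_j$ are the stamped copies of $\psi,\chi$. Put $a_j=[\![\psi_j]\!]^-_\rho$ and $b_j=[\![\chi_j]\!]^+_\rho$. If $a_j\le b_j$ for all $j$, then (1) and monotonicity give
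$$\top=[\![\varphi']\!]^-_{\rho[\vec x\mapsto\vec a]}\le[\![\varphi'']\!]^+_{\rho[\vec x\mapsto\vec b]}=\bot .$$
So $a_j\,\vec v=\top$ and $b_j\,\vec v=\bot$ for some $j$ and $\vec v$. Then $\rho[\vec y\mapsto\vec v]$ refutes the $j$-th premise.

- **Other steps.** Keep $\rho$. For $(\lor L)$ follow a true disjunct, and for $(\land R)$ a false conjunct. The rules $(\lambda L/R)$, $(\nu L)$, $(\mu R)$ and (P2) preserve the value of the principal formula. In $(=L)$, the terms $s$ and $t$ have the same value. Weakening, contraction, exchange and back edges only delete, copy or move formulas.

The resulting path is infinite, so Lemma 3 gives a good chain $i_0\to i_1\to\cdots$. By the first case, $r(i_0)>r(i_1)>\cdots$, which is impossible.

**Theorem 6 (Soundness).** *Every sequent with a cyclic or infinitary proof is valid.* ∎

## 6 Completeness of the Infinitary Variant

**Theorem 7 (Completeness).** *Let $\Gamma\vdash\Delta$ be a valid sequent each of whose free variables has type $\mathbf N$ or $\mathbf N^k\to\mathbf\Omega$ for some $k\ge0$. Then it has a cut-free infinitary proof.*

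Bound variables may have any type. We first remove the free variables of type $\mathbf N$, then describe a proof search, and finally turn any failed branch into a countermodel.

### 6.1 Proof Search

**Lemma 8.** *If $\Gamma[\bar n/x]\vdash\Delta[\bar n/x]$ has a cut-free infinitary proof for every $n$, then so does $\Gamma\vdash\Delta$.*

*Proof.* Let $E\equiv\mu Y.\lambda y.\,(x=\mathbf Sy\land N\,y)\lor Y(\mathbf Sy)$. The rules $(\mu L)$ and $(\lambda L)$ rewrite

$$N\,x\ \text{ to }\ x=\bar0\lor E\,\bar0,\qquad\quad E\,\bar n\ \text{ to }\ (x=\overline{n+1}\land N\,\bar n)\lor E\,\overline{n+1}.$$

Apply (Nat), and then alternate these rewritings with $(\lor L)$ forever. After $(\land L)$ and weakening, the side premises are $\Gamma,x=\bar n\vdash\Delta$ for $n=0,1,\dots$. Each follows from a given proof by $(=L)$. The one branch that enters none of the given proofs repeatedly unfolds the latest recursive copy of $E$, so it has a good chain. ∎

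Instances of a valid sequent are valid. By Lemma 8, we may thus assume that every variable in the set $V$ of free variables of $\Gamma\vdash\Delta$ has a type $\mathbf N^k\to\mathbf\Omega$.

Call an expression *ground* if its free variables lie in $V$. Ground terms are numerals. The *atoms* are the formulas $\bar m=\bar n$ and $f\,\bar n_1\cdots\bar n_k$ of type $\mathbf\Omega$, with $f\in V$. Every other ground formula of type $\mathbf\Omega$ can be decomposed, on either side, by a rule for $\lor$, $\land$, $\lambda$ or $\sigma$. The results are again ground.

A sequent is *closed* if it has the same atom on both sides, a true equation on the right, or a false equation on the left. Closed sequents have finite cut-free proofs. Up to weakening and exchange, the first two kinds are axioms. For the third, (P2) leads to $\mathbf St=\mathbf Z\vdash$, which is (P1), or to $\mathbf Z=\mathbf St\vdash$. The latter reduces to the former by contraction and $(=L)$ with the context $x=y$.

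Now build a derivation upwards from $\Gamma\vdash\Delta$, keeping the non-atomic formula occurrences of each sequent in a queue.

1. If the sequent is closed, attach its finite proof.
2. Otherwise, if the queue is empty, stop.
3. Otherwise, decompose the first formula of the queue, using exchange as needed. Put the non-atomic results at the end of the queue.

An *open branch* is a maximal path from the root that meets no closed sequent. On an open branch, atoms persist and every other formula occurrence is eventually decomposed.

### 6.2 The Countermodel

Fix an open branch, finite or infinite, that has no good chain. Let $L$ and $R$ be the sets of stamped formulas that occur on its left and right sides. By construction:

- **(L1)** Every equation in $L$ is true.
- **(L2)** If $\varphi\land\psi\in L$, then both conjuncts are in $L$. If $\varphi\lor\psi\in L$, then some disjunct is in $L$.
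- **(L3)** If $(\lambda x.\varphi)\,\psi\,\vec\psi\in L$, then $\varphi[\psi/x]\,\vec\psi\in L$.
- **(L4)** If $(\sigma_px.\varphi)\,\vec\psi\in L$, then $\varphi[\sigma_qx.\varphi/x]\,\vec\psi\in L$ for some $(\sigma L)$ step $q$ with $p\to q$.

**Definition 9 (Demand).** For each stamped ground expression $\varphi$ of type $A$, define $d(\varphi)\in[\![A]\!]$ by recursion on $A$. Put $d(\bar n)=n$. For $A=A_1\to\cdots\to A_k\to\mathbf\Omega$, put

$$d(\varphi)\,v_1\cdots v_k=\top\iff\varphi\,\psi_1\cdots\psi_k\in L\ \text{ for some }\vec\psi\text{ with }d(\psi_j)\le v_j\text{ for all }j.$$

This function is monotone. At type $\mathbf\Omega$, the definition says that $d(\varphi)=\top$ exactly when $\varphi\in L$.

For a formula $\varphi$ and a value $v$ of the same type, monotonicity of $v$ gives

$$d(\varphi)\le v\iff v\,d(\vec\psi)=\top\ \text{ whenever }\varphi\,\vec\psi\in L,\tag{2}$$

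where $d$ acts on a list componentwise. We also have

$$d(\varphi\,\psi)\le d(\varphi)\,d(\psi),\tag{3}$$

because if $\vec\psi$ witnesses $d(\varphi\,\psi)\,\vec v=\top$, then $\psi,\vec\psi$ witnesses $d(\varphi)\,d(\psi)\,\vec v=\top$.

**Lemma 10.** *Let $\xi$ be a stamped expression, and let $\theta$ substitute stamped ground expressions for its free variables. If $d(\theta(x))\le\rho(x)$ for each of these variables, then $d(\xi\theta)\le[\![\xi]\!]_\rho$.*

*Proof.* We use induction on $\xi$, for all $\theta$ and $\rho$. Bound variables are chosen outside $V$ and the domain of $\theta$.

*Variables, terms and connectives.* For a variable, the claim is the hypothesis. For a term it is immediate, since $\le$ on $\mathbb N$ is equality. Equations follow from this and (L1). The cases $\land$ and $\lor$ follow from (L2) and the induction hypothesis.

*Case $\xi\equiv\varphi\,\psi$.* By (3), the induction hypothesis and monotonicity,
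$$d(\xi\theta)\le d(\varphi\theta)\,d(\psi\theta)\le[\![\varphi]\!]_\rho\,[\![\psi]\!]_\rho .$$

*Case $\xi\equiv\lambda x.\varphi$.* We check the right side of (2). Suppose that $(\xi\theta)\,\psi\,\vec\psi\in L$. Then $(\varphi\theta)[\psi/x]\,\vec\psi\in L$ by (L3). The induction hypothesis for $\theta[x\mapsto\psi]$ and $\rho[x\mapsto d(\psi)]$ gives
$$d\big((\varphi\theta)[\psi/x]\big)\le[\![\xi]\!]_\rho\,d(\psi).$$
Hence $[\![\xi]\!]_\rho\,d(\psi)\,d(\vec\psi)=\top$ by (2).

*Case $\xi\equiv\sigma_{p_0}x.\varphi$.* Put $F(v)=[\![\varphi]\!]_{\rho[x\mapsto v]}$. For every stamp $p$, put $\chi_p\equiv\sigma_px.(\varphi\theta)$, so that $\xi\theta\equiv\chi_{p_0}$. We claim that, for all $p$ and $v$,

$$\text{if }d(\chi_q)\le v\text{ for every }(\sigma L)\text{ step }q\text{ with }p\to q,\ \text{ then }d(\chi_p)\le F(v).\tag{4}$$

Suppose that $\chi_p\,\vec\psi\in L$. By (L4), $(\varphi\theta)[\chi_q/x]\,\vec\psi\in L$ for one such $q$. The induction hypothesis for $\theta[x\mapsto\chi_q]$ and $\rho[x\mapsto v]$ gives $d((\varphi\theta)[\chi_q/x])\le F(v)$. Hence $F(v)\,d(\vec\psi)=\top$, and (4) follows by (2).

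If $\sigma=\nu$, take $v=\bigvee_q d(\chi_q)$, the join over all stamps. By (4), $v\le F(v)$. Therefore $d(\chi_{p_0})\le v\le\mathrm{gfp}\,F$.

If $\sigma=\mu$, take $v=\mathrm{lfp}\,F=F(v)$. Suppose that $d(\chi_{p_0})\not\le v$. Then (4) yields a $(\mu L)$ step $p_1$ with $p_0\to p_1$ and $d(\chi_{p_1})\not\le v$. Repeating this gives a good chain $p_1\to p_2\to\cdots$, but the branch has none. ∎

The set $R$ satisfies the duals of (L1)–(L4), in which true and false, $\land$ and $\lor$, and left and right are exchanged. Reversing the order on every $[\![A]\!]$ preserves monotonicity and exchanges least with greatest fixed-points. Accordingly, define $e(\bar n)=n$ and

$$e(\varphi)\,v_1\cdots v_k=\bot\iff\varphi\,\psi_1\cdots\psi_k\in R\ \text{ for some }\vec\psi\text{ with }e(\psi_j)\ge v_j\text{ for all }j.$$

The branch has no infinite chain of $(\nu R)$ steps either. The same proof thus gives the dual of Lemma 10: if $e(\theta(x))\ge\rho(x)$ for every free variable $x$ of $\xi$, then $e(\xi\theta)\ge[\![\xi]\!]_\rho$.

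*Proof of Theorem 7.* Suppose that the search has an open branch with no good chain. Put $\rho(f)=d(f)$ for $f\in V$. Thus $\rho$ makes the atom $f\,\bar n_1\cdots\bar n_k$ true exactly when it is in $L$. No atom is in both $L$ and $R$, since atoms persist and the branch is open. Hence $d(f)=\rho(f)\le e(f)$.

Apply Lemma 10 and its dual with the identity substitution. Each $\varphi\in\Gamma$ is in $L$, so $[\![\varphi]\!]_\rho\ge d(\varphi)=\top$. Each $\varphi\in\Delta$ is in $R$, so $[\![\varphi]\!]_\rho\le e(\varphi)=\bot$. This contradicts validity.

Every open branch therefore has a good chain, and in particular is infinite. So the derivation has no open leaves. Each of its infinite paths is a tail of an open branch, and Lemma 3 gives the global trace condition. No cut has been used. ∎

**Example 11.** On the branch of Example 4, $I$ is applied only to members of $L$, so $d(I)$ is the identity on $[\![\mathbf\Omega]\!]$. The join of the demands $d(G_q)$ is $v=\lambda g.\,g\,\top$. This is a post-fixed point of $f\mapsto\lambda g.\,g\,(f\,g)$, as the $\nu$ case of Lemma 10 predicts. Since $v\,d(I)=\top$, the formula $G_*\,I$ is true and the sequent $G_*\,I\vdash$ is invalid.

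## 7 Related Work

### 7.1 Cyclic Proof Systems

Theorems 5, 6 and 7 are due to Kori, Tsukada and Kobayashi [9], who follow the plan of Brotherston and Simpson [2]. Soundness by descent on ordinal approximants is older; see Niwiński and Walukiewicz [10] and Sprenger and Dam [12].

Section 5 is a shortened form of the argument in [9]. That proof first removes (Subst) from the unfolded derivation. It then attaches ordinals to operators and must keep them consistent with the labels of traces. We treat (Subst) directly and attach ordinals to stamps, so consistency is automatic.

Naming unfoldings is also an established idea, close to the constants of Stirling and Walker [13]. A stamp is essentially the last entry of a label of [9]. Wehr [17], Afshari and Wehr [1], and Kori [8] study trace conditions abstractly. Kori follows a single marked operator in her treatment of the modal $\mu$-calculus, as our automaton does. We claim no new method for soundness or decidability.

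### 7.2 Proof Systems and Games for HFL

From the completeness proof of [9] we keep the reduction to numerals, the use of a fair search, and the valuation of atoms. The difference lies in the verification of the global trace condition. Definition 9 and Lemma 10 replace both the ordinal-annotated trace and the dichotomy lemma. For that lemma, [9] points to the analyses of infinite plays and reductions by Bruse [3], by Kobayashi, Tsukada and Watanabe [7], and by Tsukada [16]. Our derivation in Lemma 8 also avoids the admissible quantifier rules used in [9].

The relation $d(\varphi)\le v$ is a logical relation between syntax and semantics, and Lemma 10 is its fundamental lemma. This technique goes back to Tait [14] and to Plotkin's adequacy proof for PCF [11]. Reading the requirements on a higher-order term off its uses resembles the extraction of intersection types from reduction sequences by Kobayashi and Ong [6]. A type-based characterization of HFL model checking appears in [5]. What we add is the use of such a relation on a failed branch, where the single estimate (4) handles arbitrary alternation of fixed-points. We have not found this argument in the literature.

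## 8 Conclusion

We have reproved decidability, soundness and infinitary completeness for the system of Kori, Tsukada and Kobayashi, in their original generality. The only external theorems used are those of Knaster–Tarski and, for decidability, of Büchi. Completeness reduces to one induction on formulas.

The proof of Lemma 10 does not use the fact that the free predicate variables are first-order. That restriction serves to find a valuation between $d(f)$ and $e(f)$. Enforcing $d(f)\le e(f)$ at higher types, by using (Mono) in the search, is a natural approach to the unrestricted completeness question raised in [9].
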